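\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Lm}{\mathcal L_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
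\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}
\title{\Large A direct proof of stochastic averaging for multiscale Markov processes,\\
with an application to fluctuating selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutzenthaler, Pfaffelhuber and Printz deduced an averaging theorem for
multiscale martingale problems from a theorem of Kurtz. We give a short proof
that uses neither Kurtz's theorem nor the tightness theorems behind it. One
first-moment estimate yields both tightness and the limiting martingale
problem. The proof also finds the exact condition on the test functions under
which the theorem holds: they must determine point masses. The original density
hypothesis implies this if the approximations can be chosen bounded, as on every
compact state space. Without boundedness there is a counterexample. As an
application, we shorten the derivation of the diffusion limit of the
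Karlin-Levikson model.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification:} 60F17 (Primary), 60J25, 92D10 (Secondary)}
\footnotetext{\emph{Key words and phrases:} Stochastic averaging, martingale problem,
tightness, fluctuating selection}}

\section{Introduction}

Averaging principles, which go back at least to \cite{Kh}, describe the limit of
a slow process $X^n$ driven by a fast process $Z^n$. Kurtz
\cite[Theorem~2.1]{Kurtz} gave a general version for martingale problems, in
which $Z^n$ enters the limit through its occupation measure. Hutzenthaler,
Pfaffelhuber and Printz \cite{HPP} treat pre-generators
\[
 L_n=L_{0,n}+\theta_nL_{1,n}+\theta_n^2L_{2,n},\qquad \theta_n\to\infty,
\]
and control only the occupation measures of some functions $g_n(Z^n)$. Their main
result, \cite[Theorem~2.3]{HPP}, says that $X^n$ and these measures are jointly
relatively compact and that all limit points solve an averaged martingale
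problem.

The proof in \cite{HPP} checks the hypotheses of Kurtz's theorem, and most of the
work lies inside that theorem. Its tightness part rests on a chain of results in
\cite{EK}. Theorem~3.9.1 there reduces the question to the real-valued processes
$f(X^n)$. Theorem~3.9.4 bounds conditional second moments of their increments,
and for this it needs $f^2$ as well as $f$, hence an algebra of test functions.
Theorem~3.8.6 turns these bounds into control of the paths. The criteria of
Jakubowski \cite{Jak} and Aldous \cite{Ald} can replace the first and last
links, and \cite{CPS} has a more recent criterion modelled on the middle one.
The purpose of this paper is to do without the chain. We work in the state space
$S$ of $X^n$ itself, with first moments only, and we never multiply or
approximate test functions.

A special case shows the idea. Suppose that $f(X^n)$ is a martingale for every
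$f$ in a class $D_0$ of bounded continuous functions. Let $\sigma_n\le\tau_n$ be
bounded stopping times and suppose that $(X^n_{\sigma_n},X^n_{\tau_n})$ converges
in law to $(\xi,\eta)$. Optional sampling gives
$\E[f(\eta)\mid\xi]=f(\xi)$. Thus $D_0$ cannot tell the conditional law of $\eta$
from $\delta_\xi$, and if $D_0$ is rich enough, then $\eta=\xi$. In the general
setting a drift is present, but it is negligible when $\tau_n-\sigma_n\to0$. So
$X^n$ cannot move between two nearby stopping times, and tightness follows by
counting.

The argument shows what ``rich enough'' must mean, and this leads to a
correction. In \cite{HPP}, $D_0$ is assumed to be dense for uniform convergence
on compact sets. If this refers to \emph{bounded} convergence, as in the version
of Kurtz's theorem used in \cite[Lemma~C.1]{DM}, or if $S$ is compact, then
Theorem~\ref{T:main} below contains \cite[Theorem~2.3]{HPP}. If unbounded
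approximations are allowed, then the relative compactness asserted in \cite{HPP}
is false on every non-compact $S$ (Example~\ref{E:dense}). We prove the
martingale assertion for every $D_0$, and relative compactness for exactly those
$D_0$ for which it is true (Proposition~\ref{P:sharp}).

Several ingredients are borrowed. Step~1 of our proof is the computation
in~\cite{HPP}. The idea of showing that a limiting pair lies on the diagonal
appears, for Feller semigroups and through the strong Markov property, in
Kallenberg's proof of \cite[Theorem~19.25]{Kal}. Step~2 adapts it to approximate
martingales. Step~3 is the elementary half of Aldous's argument \cite{Ald}. His
passage from deterministic to random delays is not needed, because Step~2 handles
two stopping times at once. Step~4 follows the usual scheme for identifying
limits, as in \cite{Kurtz}. The condition on $D_0$ is familiar from Korovkin
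approximation, where it says that every point belongs to the Choquet boundary;
see \cite{Phelps}.

\subsection{Notation}

Let $(S,d)$ and $H$ be complete separable metric spaces.
\begin{enumerate}
\item $\C(S)$ and $\C_b(S)$ are the continuous and the bounded continuous real
functions, $\M_1(S)$ is the space of probability measures with the weak topology,
and $\D([0,\infty),S)$ is the Skorokhod space.

\item $\Lm(H)$ is the space of measures on $[0,\infty)\times H$ whose first
marginal is Lebesgue measure. Convergence means weak convergence of the
restrictions to $[0,t]\times H$ for every $t$. (The sets $\{t\}\times H$ are
null, so this is the topology used in \cite{HPP}.) The occupation measure of an
$H$-valued process $Y$ is $\Gamma_Y(ds,dy)=ds\,\delta_{Y_s}(dy)$.

\item For $\T\subseteq[0,\infty)$ put
$\floor t_\T=\sup\{s\in\T\cup\{0\}\colon s\le t\}$. A \cadlag\ process $Y$ solves
the martingale problem for $L$ with respect to $\T$ if, for all $u\in\Dom(L)$,
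the process $u(Y_t)-u(Y_0)-\int_0^{\floor t_\T}Lu(Y_r)\,dr$ is well defined and is
a martingale in the filtration of $Y$.

\item A sequence $(X^n)$ satisfies compact containment if for all $\eps,t>0$ some
compact $K\subseteq S$ has $\P(X^n_s\in K\text{ for all }s\le t)>1-\eps$ for
all $n$.

\item The modulus $w'(x,\delta,t)$ of a path $x$ is the infimum of
$\max_i\sup_{r,s\in[t_{i-1},t_i)}d(x_r,x_s)$ over all partitions
$0=t_0<\dots<t_{k-1}<t\le t_k$ whose gaps all exceed $\delta$.
\end{enumerate}
Besides Prokhorov's theorem and basic martingale theory, the proof of the main
result uses two textbook facts.
\begin{itemize}
\item[(F1)] \emph{The Arzel\`a-Ascoli criterion} \cite[Corollary~3.7.4]{EK}. A
sequence $(X^n)$ with compact containment is relatively compact in
$\D([0,\infty),S)$ if
$\lim_{\delta\to0}\limsup_n\P(w'(X^n,\delta,t)>\eps)=0$ for all $\eps,t>0$.

\item[(F2)] \emph{The continuous mapping theorem} \cite[Theorem~4.27]{Kal}. Let
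$\nu_k\to\nu$ weakly, for finite measures on a metric space, and let
$\psi_k,\psi$ be uniformly bounded measurable functions. If, for $\nu$-almost
every $z$, we have $\psi_k(z_k)\to\psi(z)$ whenever $z_k\to z$, then
$\int\psi_k\,d\nu_k\to\int\psi\,d\nu$.
\end{itemize}

\section{Main result}

The setting is that of \cite[Assumption~2.1]{HPP}.

\begin{assumption}\label{A:main}
\begin{enumerate}
\item The numbers $\theta_n>0$ tend to $\infty$, and the sets
$\T_n\subseteq[0,\infty)$ satisfy $\sup_s(s-\floor s_{\T_n})\to0$.

\item $(S,d)$ and $E$ are complete separable metric spaces,
$S_n\subseteq\tilde S_n\subseteq S$ and $E_n\subseteq\tilde E_n\subseteq E$, and
$S_n,E_n$ are Borel. The operator $L_n$ maps a vector space
$\Dom(L_n)\subseteq\C(S_n\times E_n)$ linearly to Borel functions on
$S_n\times E_n$. The set $D_n$ consists of functions on
$\tilde S_n\times\tilde E_n$ whose restrictions lie in $\Dom(L_n)$. The maps
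$L_{0,n},L_{1,n},L_{2,n}$ take $D_n$ to Borel functions on $S_n\times E_n$, and
\[
 L_n(u|_{S_n\times E_n})=L_{0,n}u+\theta_nL_{1,n}u+\theta_n^2L_{2,n}u,
 \qquad u\in D_n.
\]

\item The $S_n\times E_n$-valued process $(X^n,Z^n)$ solves the martingale problem
for $L_n$ with respect to $\T_n$.

\item $(X^n)$ satisfies compact containment in $S$.

\item $H$ is a complete separable metric space, the maps $g_n\colon E_n\to H$ are
Borel, and the random measures $\Gamma^n:=\Gamma_{g_n(Z^n)}$ are tight in
$\Lm(H)$.
\end{enumerate}
\end{assumption}

We say that $D_0\subseteq\C_b(S)$ \emph{determines point masses} if, for all
$x\in S$ and $\mu\in\M_1(S)$,
\begin{equation}\label{eq:K}
 \int f\,d\mu=f(x)\ \text{ for all }f\in D_0
 \quad\Longrightarrow\quad\mu=\delta_x .
\end{equation}

\begin{remark}\label{R:dense}
Suppose that each $f\in\C_b(S)$ can be approximated uniformly on compact sets by a
uniformly bounded family in $D_0$. Since $\mu$ is tight, the identity
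$\int f\,d\mu=f(x)$ then extends from $D_0$ to $\C_b(S)$, so \eqref{eq:K} holds.
This covers every dense $D_0$ when $S$ is compact. More generally, every
measure-determining class satisfies \eqref{eq:K}, and hence so does every dense
algebra \cite[Theorem~3.4.5]{EK}.
\end{remark}

\begin{theorem}[Stochastic averaging]\label{T:main}
Let Assumption~\ref{A:main} hold. Let $D_0\subseteq\C_b(S)$,
$A_1\colon D_0\to\C_b(S)$ and $A_2\colon D_0\to\C(S\times H)$. Assume that each
$f\in D_0$ admits $f_n,h_n\in D_n$ with $L_{2,n}f_n=0$ such that, for every
$t\ge0$ and some $p=p(f,t)>1$, the following integrals exist and
\begin{gather}
 \E\Big[\sup_{s\le t}\big|f(X^n_s)-(f_n+\theta_n^{-1}h_n)(X^n_s,Z^n_s)\big|\Big]\to0,
 \label{eq:H1}\\
 \sup_n\E\int_0^t\big|A_2f(X^n_r,g_n(Z^n_r))\big|^p\,dr<\infty,
 \label{eq:H2}\\
 \E\Big[\sup_{s\le t}\Big|\int_0^s\big[A_1f(X^n_r)
 -(\theta_nL_{2,n}h_n+\theta_nL_{1,n}f_n+L_{0,n}f_n)(X^n_r,Z^n_r)\big]dr\Big|\Big]\to0,
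 \label{eq:H3}\\
 \E\Big[\sup_{s\le t}\Big|\int_0^s\big[A_2f(X^n_r,g_n(Z^n_r))
 -(L_{1,n}h_n+\theta_n^{-1}L_{0,n}h_n)(X^n_r,Z^n_r)\big]dr\Big|\Big]\to0.
 \label{eq:H4}
\end{gather}
\begin{itemize}
\item[(a)] If $D_0$ determines point masses, then $(X^n,\Gamma^n)_{n\in\N}$ is
relatively compact in $\D([0,\infty),S)\times\Lm(H)$.
\item[(b)] For every limit point $(X,\Gamma)$ and every $f\in D_0$, the process
\begin{equation}\label{eq:N}
 N_t=f(X_t)-\int_0^tA_1f(X_r)\,dr-\int_0^t\!\int_HA_2f(X_r,y)\,\Gamma(dr,dy)
\end{equation}
is well defined and is a martingale in the right-continuous filtration generated
by $X$ and $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Stopping times for the $n$-th process refer to the right-continuous filtration
$(\F^n_t)$ generated by $(X^n,Z^n)$.

\medskip\noindent\textbf{Step 1: The basic estimate.}
For $f\in D_0$ put
\[
 \varphi(x,y)=A_1f(x)+A_2f(x,y),\qquad
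 \varphi^n_r=\varphi(X^n_r,g_n(Z^n_r)),\qquad
 N^n_s=f(X^n_s)-\int_0^s\varphi^n_r\,dr.
\]
Given $t$, the constant $C=\sup_n\E\int_0^t|\varphi^n_r|^p\,dr$ is finite by
\eqref{eq:H2}. By H\"older's inequality,
\begin{equation}\label{eq:short}
 \E\Big[\sup_{s\le s'\le(s+\delta)\wedge t}\int_s^{s'}|\varphi^n_r|\,dr\Big]
 \le C^{1/p}\delta^{1-1/p}.
\end{equation}
Let $u_n$ be the restriction of $f_n+\theta_n^{-1}h_n$ to $S_n\times E_n$, and let
$M^n_s=u_n(X^n_s,Z^n_s)-\int_0^{\floor s_{\T_n}}L_nu_n(X^n_r,Z^n_r)\,dr$. Then
\[
 M^n_s-N^n_s=\big[u_n(X^n_s,Z^n_s)-f(X^n_s)\big]
 +\int_0^{\floor s_{\T_n}}\big[\varphi^n_r-L_nu_n(X^n_r,Z^n_r)\big]dr
 +\int_{\floor s_{\T_n}}^s\varphi^n_r\,dr .
\]
Since $L_{2,n}f_n=0$, the function $L_nu_n$ is the sum of the two functions
subtracted in \eqref{eq:H3} and \eqref{eq:H4}. The three terms are therefore
controlled by \eqref{eq:H1}, by \eqref{eq:H3}--\eqref{eq:H4}, and by
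\eqref{eq:short}, respectively. Hence $\E\sup_{s\le t}|M^n_s-N^n_s|\to0$ for every
$t$. As $N^n$ is right-continuous, this remains true with $M^n_{s+}$ in place of
$M^n_s$. Optional sampling for the right-continuous martingale
$(M^n_{s+}-M^n_0)_{s\ge0}$ now gives
\begin{equation}\label{eq:key}
 \E\big[G_n\,(N^n_{\tau_n}-N^n_{\sigma_n})\big]\to0
\end{equation}
for all stopping times $\sigma_n\le\tau_n\le t$ and all
$\F^n_{\sigma_n}$-measurable $G_n$ with $|G_n|\le1$.

\medskip\noindent\textbf{Step 2: No movement between nearby stopping times.}
Assume \eqref{eq:K}, fix $\eps,t>0$, and set
\[
 a(\delta)=\limsup_{n\to\infty}\ \sup_{\sigma,\tau}\
 \P\big(d(X^n_\sigma,X^n_\tau)\ge\eps\big),
\]
where the supremum is over stopping times
$\sigma\le\tau\le(\sigma+\delta)\wedge(t+1)$. We claim that $a(\delta)\to0$ as
$\delta\to0$.

If not, then along a subsequence there are $\delta_n\to0$ and corresponding
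stopping times $\sigma_n,\tau_n$ for which the probability stays away from $0$.
By compact containment we may assume that $(X^n_{\sigma_n},X^n_{\tau_n})$
converges in law to a pair $(\xi,\eta)$, and then $\P(d(\xi,\eta)\ge\eps)>0$.
Let $f\in D_0$, and let $b\in\C_b(S)$ with $|b|\le1$. Apply \eqref{eq:key} with
$G_n=b(X^n_{\sigma_n})$ and discard the integral over $[\sigma_n,\tau_n]$ by
\eqref{eq:short}. This gives
\[
 \E\big[b(\xi)\,(f(\eta)-f(\xi))\big]=0 .
\]
So the conditional law $\kappa$ of $\eta$ given $\xi$ satisfies
$\int f\,d\kappa=f(\xi)$ almost surely, for each $f\in D_0$. By \eqref{eq:K}, the
open sets $\{(x,\mu)\colon\int f\,d\mu\ne f(x)\}$, $f\in D_0$, cover
$\{(x,\mu)\colon\mu\ne\delta_x\}$. Countably many of them suffice, because
$S\times\M_1(S)$ is separable and metrizable. Thus $\kappa=\delta_\xi$, that is,
$\eta=\xi$ almost surely. This contradiction proves the claim.

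\medskip\noindent\textbf{Step 3: Proof of (a).}
Define stopping times $\tau_0=0$ and
$\tau_{k+1}=\inf\{s>\tau_k\colon d(X^n_s,X^n_{\tau_k})>\eps\}$, and for
$\delta\le1$ let $B_k(\delta)=\{\tau_k<t,\ \tau_{k+1}\le\tau_k+\delta\}$. On this
event $d(X^n_{\tau_k},X^n_{\tau_{k+1}})\ge\eps$. Taking $\sigma=\tau_k\wedge t$
and $\tau=\tau_{k+1}\wedge(\sigma+\delta)$ shows that
$\limsup_n\P(B_k(\delta))\le a(\delta)$.

Fix an integer $m\ge2t/\delta$. If $\tau_m<t$, then at most $t/\delta\le m/2$ of
the first $m$ gaps exceed $\delta$, so at least $m/2$ of the events
$B_0(\delta),\dots,B_{m-1}(\delta)$ occur. Markov's inequality gives
$\limsup_n\P(\tau_m<t)\le2a(\delta)$. Next let $\delta'\le1$. If $\tau_m\ge t$ and
none of $B_0(\delta'),\dots,B_{m-1}(\delta')$ occurs, then the $\tau_k$, up to the
first one that is at least $t$, form a partition showing that
$w'(X^n,\delta',t)\le2\eps$. (Replace an infinite last point by $t+1$.) Therefore
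\[
 \limsup_{n\to\infty}\P\big(w'(X^n,\delta',t)>2\eps\big)
 \le2a(\delta)+m\,a(\delta').
\]
Let $\delta'\to0$ and then $\delta\to0$. By (F1), $(X^n)$ is relatively compact,
hence tight. Since $(\Gamma^n)$ is tight as well, (a) follows.

\medskip\noindent\textbf{Step 4: Proof of (b).}
For $\psi\in\C(S\times H)$ and $(x,\nu)\in\D([0,\infty),S)\times\Lm(H)$ write
\[
 I^\psi_t(x,\nu)=\int_{[0,t]\times H}\psi(x_r,y)\,\nu(dr,dy).
\]
If $\psi$ is bounded, then $I^\psi_t$ is bounded and continuous. Indeed, let
$(x^k,\nu^k)\to(x,\nu)$. Then $\psi(x^k_{r_k},y_k)\to\psi(x_r,y)$ whenever
$(r_k,y_k)\to(r,y)$ and $x$ is continuous at $r$. The jump times of $x$ are
countable and hence $\nu$-null, so (F2) applies.

Pass to a subsequence along which $(X^n,\Gamma^n)$ converges in law to
$(X,\Gamma)$, and take $f,\varphi,t,p,C$ as in Step~1. Using
$\psi=|\varphi|^p\wedge c$ and letting $c\to\infty$, we get
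$\E I^{|\varphi|^p}_t(X,\Gamma)\le C$. So $N=f(X)-I^\varphi(X,\Gamma)$ is well
defined and \cadlag, and $\sup_{s\le t}|N_s|$ is integrable. Moreover, the
truncation $\varphi_c=(-c)\vee\varphi\wedge c$ satisfies
$|\varphi-\varphi_c|\le c^{1-p}|\varphi|^p$, so that
\begin{equation}\label{eq:trunc}
 \E I^{|\varphi-\varphi_c|}_t(X^n,\Gamma^n)\le Cc^{1-p},\qquad
 \E I^{|\varphi-\varphi_c|}_t(X,\Gamma)\le Cc^{1-p}.
\end{equation}

Let $s<t$ be times at which $X$ is almost surely continuous; this excludes only
countably many times. Let $G$, with $|G|\le1$, be a continuous function of
finitely many functionals $I^\psi_r$ with $r\le s$ and $\psi\in\C_b(S\times H)$.
The functional
\[
 (x,\nu)\mapsto G(x,\nu)\,
 \big[f(x_t)-f(x_s)-I^{\varphi_c}_t(x,\nu)+I^{\varphi_c}_s(x,\nu)\big]
\]
is bounded and almost surely continuous at $(X,\Gamma)$. Its expectation at
$(X^n,\Gamma^n)$ thus converges to its expectation at $(X,\Gamma)$. By
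\eqref{eq:trunc}, and by \eqref{eq:key} with $G_n=G(X^n,\Gamma^n)$, it follows
that $|\E[G(X,\Gamma)(N_t-N_s)]|\le2Cc^{1-p}$. Letting $c\to\infty$ and using a
monotone class argument, we obtain
\[
 \E[N_t-N_s\mid\G_s]=0,\qquad\text{where }\
 \G_s=\sigma\big(I^\psi_r(X,\Gamma)\colon r\le s,\ \psi\in\C_b(S\times H)\big).
\]
Approximating arbitrary times $s<t$ from the right gives
$\E[N_t-N_s\mid\G_{s+}]=0$, by dominated convergence. Finally, for
$\psi\in\C_b(S)$ the variable $\psi(X_r)$ is the right derivative of
$I^\psi(X,\Gamma)$ at $r$, and $\psi\in\C_b(H)$ recovers $\Gamma$. So $(\G_{s+})$
is the right-continuous filtration generated by $X$ and $\Gamma$, and $N$ is
adapted to it.
\end{proof}

The hypothesis on $D_0$ in (a) cannot be weakened.

\begin{proposition}[Necessity of \eqref{eq:K}]\label{P:sharp}
If $D_0\subseteq\C_b(S)$ does not determine point masses, then there is a sequence
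satisfying Assumption~\ref{A:main} and \eqref{eq:H1}--\eqref{eq:H4} for which
$(X^n)$ is not relatively compact.
\end{proposition}

\begin{proof}
Let $x$ and $\mu$ violate \eqref{eq:K}. After conditioning $\mu$ on
$S\setminus\{x\}$, we may assume that $\mu(\{x\})=0$. Let $X^n$ wait at $x$ for an
exponential time of rate $n$, jump to an independent point with law $\mu$, and
stay there. Compact containment holds, and $X^n$ solves the martingale problem for
\[
 L_nu(y)=n\1_{\{y=x\}}\Big(\int u\,d\mu-u(x)\Big),\qquad u\in\C_b(S).
\]
Take one-point spaces $E$ and $H$, $\T_n=[0,\infty)$, $\theta_n=n$,
$L_{1,n}=L_n/n$, $L_{0,n}=L_{2,n}=0$, $f_n=f$, $h_n=0$ and $A_1=A_2=0$. Since
$L_nf=0$ for $f\in D_0$, all expressions in \eqref{eq:H1}--\eqref{eq:H4} vanish. A
limit point $X$ would have $X_0=x$, while $X_t$ would have law $\mu$ for all but
countably many $t$. This contradicts right continuity at $0$.
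\end{proof}

\begin{example}[Density alone is not enough]\label{E:dense}
Let $S$ be non-compact and choose distinct points $x_0,x_1,\dots$ with no
accumulation point. The class
\[
 D_0=\Big\{f\in\C_b(S)\colon f(x_0)=\sum_{k\ge1}2^{-k}f(x_k)\Big\}
\]
violates \eqref{eq:K}, so Proposition~\ref{P:sharp} applies. Yet $D_0$ is dense for
uniform convergence on compact sets. Given $g\in\C_b(S)$ and a compact set $K$,
pick $m\ge1$ with $x_m\notin K$, and pick $b\in\C_b(S)$ with $b(x_m)=1$ that
vanishes on the closed set $K\cup\{x_k\colon k\ne m\}$. For a suitable constant
$c$, the function $g+cb$ lies in $D_0$, and it equals $g$ on $K$.
\end{example}

\section{Karlin-Levikson model}

The application in \cite{HPP} is the Wright-Fisher model with fluctuating
selection of \cite{KL}, with selection coefficients that persist for a geometric
number of generations. For independent environments see also \cite{BCM}, and for
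a spatial model see \cite{BEK}. The state space is $[0,1]$, so
Example~\ref{E:dense} does not affect this application.

Its proof can be shortened too, in two ways. A change of parameter makes the
selection coefficient bounded, which removes all singular denominators. A second
corrector in the test function, a device from \cite{PSV}, replaces the law of
large numbers in \cite[Lemma~3.11]{HPP}. The first corrector is the leading term
of the one in \cite{HPP}.

\begin{definition}[Karlin-Levikson model]
Let $n\in\N$, $p_n\in(0,1]$ and $\pi_n\in\M_1((-1,\infty)^2)$. The model is a Markov
chain $(\bar X^n_k,\bar\sigma^n_k,\bar\tau^n_k)_{k\ge0}$ on
$\{0,\frac1n,\dots,1\}\times(-1,\infty)^2$ in which $(\bar\sigma^n_0,\bar\tau^n_0)$
has law $\pi_n$. From the state $(x,\sigma,\tau)$, the next frequency is $B/n$,
where
\[
 B\sim\operatorname{Bin}(n,q),\qquad
 q=\frac{(1+\sigma)x}{(1+\sigma)x+(1+\tau)(1-x)} .
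\]
Independently of $B$, the pair $(\sigma,\tau)$ is redrawn from $\pi_n$ with
probability $p_n$ and is kept otherwise.
\end{definition}

The following conditions are a subset of \cite[Assumption~3.2]{HPP}.

\begin{assumption}\label{A:KLM}
We have $p_n\to p\in[0,1]$ and $np_n\to\infty$. With $(\sigma,\tau)\sim\pi_n$, there
are $\alpha,\gamma\in\R$, $\beta\ge0$ and $u>1$ such that
\begin{gather*}
 n\E[\sigma-\tau]\to\alpha,\qquad
 \tfrac n{p_n}\E[(\sigma-\tau)^2]\to\beta,\qquad
 n\E[\sigma^2-\tau^2]\to\gamma,\\
 \sup_n\E\big[\big(\tfrac n{p_n}(\sigma-\tau)^2\big)^u\big]<\infty,\qquad
 \tfrac n{p_n}\E[R]\to0,\quad\text{where }
 R=\sum_{l=2}^3\frac{|\sigma-\tau|\,(|\sigma|+|\tau|)^l}{(1+\sigma\wedge\tau\wedge0)^2}.
\end{gather*}
\end{assumption}

\begin{theorem}[Diffusion limit; {\cite[Theorem~3.3]{HPP}}]\label{T:KLM}
Let Assumption~\ref{A:KLM} hold, let $\bar X^n_0$ converge in law to $\xi$, and put
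$v(x)=x(1-x)$. Then $X^n=(\bar X^n_{\floor{nt}})_{t\ge0}$ converges in law in
$\D([0,\infty),[0,1])$ to the unique weak solution, with $X_0=\xi$, of
\begin{equation}\label{eq:SDE}
 dX_t=v(X_t)\big[\alpha-\tfrac\gamma2+(2-p)\beta(\tfrac12-X_t)\big]dt
 +\sqrt{v(X_t)+(2-p)\beta\,v(X_t)^2}\,dW_t .
\end{equation}
\end{theorem}

With $Vg=vg'$, the generator of \eqref{eq:SDE} is
\[
 Af=(\alpha-\tfrac\gamma2)Vf+(1-\tfrac p2)\beta\,V^2f+\tfrac12vf''.
\]
Suppressing the index $n$, we set
\[
 s=\frac{\sigma-\tau}{1+(\sigma+\tau)/2}\in(-2,2),\qquad
 \theta=\sqrt{np_n},\qquad \zeta=\frac{\theta s}{p_n}.
\]
Then $ns=\theta\zeta$ and $ns^2=p_n\zeta^2$. Direct calculation gives
\begin{equation}\label{eq:q}
 q-x=\frac{s\,v(x)}{1+s(x-\frac12)},\qquad
 1+s(x-\tfrac12)\ge2\min(x,1-x)\ge2v(x).
\end{equation}
In particular, $q$ depends on the environment only through $\zeta$.

\begin{lemma}[The environment]\label{L:env}
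For $(\sigma,\tau)\sim\pi_n$ we have $\theta\E\zeta\to\alpha-\gamma/2$ and
$\E\zeta^2\to\beta$, the variables $\zeta^2$ are uniformly integrable, and
$\E[|s|\zeta^2]\to0$. If $\zeta_k$ is the value of $\zeta$ in generation $k$, then
$\theta^{-1}\E\max_{k\le nt}|\zeta_k|\to0$ for every $t$.
\end{lemma}

\begin{proof}
With $m=(\sigma+\tau)/2$ we have
\[
 \big|s-(\sigma-\tau)+\tfrac12(\sigma^2-\tau^2)\big|
 =\frac{|\sigma-\tau|\,m^2}{1+m}\le R,\qquad
 \big|s^2-(\sigma-\tau)^2\big|=\frac{(\sigma-\tau)^2|2m+m^2|}{(1+m)^2}\le R.
\]
The first three claims follow, since $\theta\zeta=ns$ and
$\zeta^2=ns^2/p_n$. The fourth follows from uniform integrability, since
$|s|\le2\wedge(|\zeta|/\theta)$. For the last, the maximum is attained at $k=0$ or
at a redraw, and the expected number of redraws is at most $t\theta^2$. So for every
$\eps>0$,
\[
 \frac1\theta\,\E\max_{k\le nt}|\zeta_k|
 \le\eps+\frac{1+t\theta^2}{\eps\theta^2}\,
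 \E\big[\zeta^2\1_{\{|\zeta|>\eps\theta\}}\big]\to\eps.\qedhere
\]
\end{proof}

\begin{lemma}[One generation]\label{L:gen}
For a polynomial $g$ let $\Delta g=n\E[g(B/n)-g(x)]$, where
$B\sim\operatorname{Bin}(n,q)$. Uniformly in $n$, $x$ and $s$,
\[
 \Delta g=\theta\zeta\,Vg+\tfrac12p_n\zeta^2\,V^2g+\tfrac12vg''
 +O\big(p_n|s|\zeta^2+n^{-1/2}\big).
\]
In particular, $\Delta g=\theta\zeta\,Vg+O(1+p_n\zeta^2)$ and
$\Delta g=O(1+\theta|\zeta|)$.
\end{lemma}

\begin{proof}
By \eqref{eq:q}, $q-x=sv+\frac12s^2vv'+O(|s|^3)$. Taylor's formula then gives
$g(q)-g(x)=sVg+\frac12s^2V^2g+O(|s|^3)$. The variable $B/n$ has mean $q$, variance
$v(q)/n$, and fourth central moment at most $n^{-2}$. Hence
\[
 n\E[g(B/n)-g(q)]=\tfrac12(vg'')(q)+O(n^{-1/2})
 =\tfrac12(vg'')(x)+O(|s|+n^{-1/2}).
\]
Combine the two expansions, using $|s|\le n|s|^3+n^{-1/2}$ and
$n|s|^3=p_n|s|\zeta^2$. The last two statements follow from $|s|\le2$.
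\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:KLM}]
The pair $(\bar X^n_k,\zeta_k)$ is a Markov chain. Let $P_n$ be its transition
operator and let $L_n=n(P_n-I)$, acting on bounded continuous functions. The process
$(X^n_t,Z^n_t)=(\bar X^n_{\floor{nt}},\zeta_{\floor{nt}})$ solves the martingale
problem for $L_n$ with respect to $\T_n=\{0,\frac1n,\frac2n,\dots\}$. For a product
$c(\zeta)g(x)$, with $\bar c$ the mean of $c(\zeta)$ under $\pi_n$,
\begin{equation}\label{eq:prod}
 L_n(cg)=\theta^2(\bar c-c)\,g+\big((1-p_n)c+p_n\bar c\big)\,\Delta g.
\end{equation}
Given a polynomial $f$, define
\[
 f_n=f+f^{(1)}_n+f^{(2)}_n,\qquad
 f^{(1)}_n=\frac\zeta\theta\,Vf,\qquad
 f^{(2)}_n=\frac{\zeta^2\wedge\sqrt\theta}{\theta^2}\,(1-\tfrac p2)V^2f .
\]
These functions are bounded for each $n$, because $|s|<2$. Write $F_n\approx F'_n$
if $\E\sup_x|F_n-F_n'|(x,\zeta)\to0$, with $\zeta$ distributed as under $\pi_n$.
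Equation \eqref{eq:prod} and Lemmas~\ref{L:env} and~\ref{L:gen} give
\begin{align*}
 L_nf&\approx\theta\zeta\,Vf+\tfrac p2\zeta^2\,V^2f+\tfrac12vf'',\\
 L_nf^{(1)}_n&=\theta(\E\zeta-\zeta)Vf
 +\theta^{-1}\big((1-p_n)\zeta+p_n\E\zeta\big)
 \big(\theta\zeta\,V^2f+O(1+p_n\zeta^2)\big)\\
 &\approx(\alpha-\tfrac\gamma2)Vf-\theta\zeta\,Vf+(1-p)\zeta^2\,V^2f,\\
 L_nf^{(2)}_n&=\big(\E[\zeta^2\wedge\sqrt\theta]-\zeta^2\wedge\sqrt\theta\big)
 (1-\tfrac p2)V^2f+O\big(\theta^{-3/2}(1+\theta|\zeta|)\big)\\
 &\approx(\beta-\zeta^2)(1-\tfrac p2)V^2f .
\end{align*}
For $f^{(1)}_n$ we used $\E\zeta\to0$ and $\theta^{-1}p_n|\zeta|^3=|s|\zeta^2$. For
$f^{(2)}_n$ we used uniform integrability. In the sum the terms containing $\zeta$
cancel, and so $L_nf_n\approx Af$.

Apply Theorem~\ref{T:main} with $S=[0,1]$, $E=\R$, a one-point space $H$, the
polynomials as $D_0$, $L_{0,n}=L_n$, $L_{1,n}=L_{2,n}=0$, $h_n=0$, $A_1=A$ and
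$A_2=0$. Condition \eqref{eq:H1} follows from the last claim of Lemma~\ref{L:env}.
Condition \eqref{eq:H3} follows from $L_nf_n\approx Af$, since all $\zeta_k$ have the
same law. Conditions \eqref{eq:H2} and \eqref{eq:H4} are trivial. Thus $(X^n)$ is
relatively compact, and every limit point $X$ solves the martingale problem for $A$.

By \eqref{eq:q}, the jump after generation $k$ is at most
$|\zeta_k|/\theta+|B/n-q|$, and $\E|B/n-q|^4\le n^{-2}$. So the largest jump of $X^n$
on $[0,t]$ tends to $0$ in probability, which makes $X$ continuous
\cite[Theorem~3.10.2]{EK}. A continuous solution of the martingale problem for the
test functions $x$ and $x^2$ is a weak solution of \eqref{eq:SDE}
\cite[Proposition~5.4.6]{KS}. Extended by zero outside $[0,1]$, the drift is
Lipschitz and the diffusion coefficient is H\"older continuous with exponent
$\frac12$. By \cite{YW}, such an equation has pathwise uniqueness and hence
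uniqueness in law. All limit points therefore have the same law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. Stopping times and tightness.
\emph{Ann. Probab.} 6 (1978), 335--340.

\bibitem{BCM} V.~Bansaye, M.-E.~Caballero and S.~M\'el\'eard. Scaling limits of
population and evolution processes in random environment. arXiv:1802.02362.

\bibitem{BEK} N.~Biswas, A.~Etheridge and A.~Klimek. The spatial
Lambda-Fleming-Viot process with fluctuating selection. arXiv:1802.08188.

\bibitem{CPS} D.~Criens, P.~Pfaffelhuber and T.~Schmidt. The martingale problem
method revisited. arXiv:2108.11930.

\bibitem{DM} J.~J.~D\'iaz-P\'erez and R.~Mulet. Swapping and switching for Markov
processes: symmetrisation and fast-exchange limits. arXiv:2607.14266.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization
and Convergence}. Wiley, 1986.

\bibitem{HPP} M.~Hutzenthaler, P.~Pfaffelhuber and C.~Printz. Stochastic averaging
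for multiscale Markov processes with an application to a Wright-Fisher model with
fluctuating selection. arXiv:1504.01508.

\bibitem{Jak} A.~Jakubowski. On the Skorokhod topology.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986), 263--285.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed.
Springer, 2002.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed. Springer, 1991.

\bibitem{KL} S.~Karlin and B.~Levikson. Temporal fluctuations in selection
intensities: case of small population size.
\emph{Theor. Popul. Biol.} 6 (1974), 383--412.

\bibitem{Kh} R.~Z.~Khas'minskii. On stochastic processes defined by differential
equations with a small parameter. \emph{Theory Probab. Appl.} 11 (1966), 211--228.

\bibitem{Kurtz} T.~G.~Kurtz. Averaging for martingale problems and stochastic
approximation. In \emph{Applied Stochastic Analysis}, Lecture Notes in Control and
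Inform. Sci. 177, Springer, 1992, 186--209.

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan. Martingale
approach to some limit theorems. In \emph{Papers from the Duke Turbulence
Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{Phelps} R.~R.~Phelps. \emph{Lectures on Choquet's Theorem}, 2nd ed.
Springer, 2001.

\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic
differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}
\end{document}
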